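\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\et}{\text{\upshape \'et}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The image of the syntomic regulator of a curve with arbitrary reduction}
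\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Besser, Loeffler and Zerbes gave in \cite{BLZ} formulae for syntomic regulators of curves over $p$-adic fields which allow bad reduction. Such formulae leave open whether the regulators span the whole target, or equivalently whether the odd $K$-groups of the curve have finite $p$-primary torsion. For $K_1$, finiteness was proved for certain Tate curves in \cite{As}, and disproved for generic curves of genus at least two in \cite{AS}.

 We prove results in both directions, with no hypothesis on the reduction. If any one of $K_3, K_5, \dots$ has finite $p$-primary torsion, then the curve is geometrically defined over $\Qb$. The curve $y^5 = x(x-1)(x-t)$ has infinite torsion already in $K_1$, for every transcendental $t$. On the other hand, for a non-CM elliptic curve over $\QQ$, or for $X_0(N)$ with $N$ squarefree, and for every prime $p$, the regulators over $\Qp$ span the target in all but finitely many weights. We do not settle the case of a general curve defined over $\Qb$.
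\end{abstract}

\maketitle

\section{Preliminaries from motivic cohomology}

\subsection{The regulator}

Throughout, $K$ is a finite extension of $\Qp$, we regard $\Qb$ as a subfield of $\Kb$, and $n \ge 2$ is an integer. The letter $X$ denotes a smooth, projective, geometrically connected curve of genus $g$, with Jacobian $J$.

If $X$ is defined over a field $F$, we put $V(X) = H^1_{\et}(X_{\overline F}, \Qp) = V_p(J)(-1)$. When $F$ is $p$-adic or finitely generated over $\QQ$, we have $H^0(F, \Qp(n-1)) = 0$. The Hochschild--Serre spectral sequence then gives a map
\[ \reg : H^2_{\mot}(X, \QQ(n)) \longrightarrow H^1(F, V(X)(n)), \]
which commutes with extension of $F$, with transfers, and with correspondences.

For $F = K$, Nekov\'a\v{r} and Nizio\l{} \cite{NN} factor $\reg$ as the syntomic regulator, with values in $H^1_{\mathrm{st}}(D)$ for $D = \mathbf{D}_{\mathrm{pst}}(V(X)(n))$, followed by an injection whose image is the Bloch--Kato subspace $H^1_g$. By the next proposition we need not distinguish between the two regulators.

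\begin{proposition}\label{prop:target}
 We have $H^1_g(K, V(X)(n)) = H^1(K, V(X)(n))$. This space has dimension
 \[ 2g[K:\Qp] + \dim H^0(K, V(X)(2-n)), \]
 and the second term is zero if $n \ge 3$.
\end{proposition}

\begin{proof}
 The Tate dual of $V(X)(n)$ is $V(X)(2-n)$, whose de Rham module is equal to its $\operatorname{Fil}^0$. So $H^1_e$ of the dual is zero, and its annihilator $H^1_g$ is everything \cite[\S 3]{BK}. The Hodge--Tate weights of $V(X)(j)$ are $j$ and $j-1$, so it has no invariants unless $j \in \{0, 1\}$. The rest follows from local duality and the Euler characteristic formula.
\end{proof}

\begin{definition}
 Let $R_n(X/K)$ be the $\Qp$-span of the image of $\reg$ in $H^1(K, V(X)(n))$. Its codimension is the \emph{defect} $\delta_n(X/K)$.
\end{definition}

If $K'/K$ is finite, a class whose restriction lies in $R_n(X/K')$ lies in $R_n(X/K)$, by transfer. Hence $\delta_n(X/K) \le \delta_n(X/K')$.

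\subsection{Torsion}

The following interpretation of the defect is standard; the case $n = 2$ underlies \cite{As, AS}. For the prime-to-$p$ structure of the $K$-groups, see \cite{GKR}.

\begin{proposition}\label{prop:torsion}
 Each of $H^3_{\mot}(X, \ZZ(n))[p^\infty]$ and $K_{2n-3}(X)[p^\infty]$ is the direct sum of a finite group and $(\Qp/\Zp)^{\delta_n(X/K)}$.
\end{proposition}

\begin{proof}
 By the norm residue theorem \cite{Vo}, $H^i_{\mot}(X, \ZZ/p^r(j)) \to H^i_{\et}(X, \ZZ/p^r(j))$ is bijective for $i \le j$ and injective for $i = j+1$. The motivic cohomology of a curve vanishes for $i > j+1$. In particular there is an exact sequence
 \[ 0 \to H^2_{\mot}(X, \ZZ(n)) \otimes \Qp/\Zp \to H^2_{\et}(X, \Qp/\Zp(n)) \to H^3_{\mot}(X, \ZZ(n))[p^\infty] \to 0. \]
 The middle group is cofinitely generated. Its corank is the dimension of $H^2_{\et}(X, \Qp(n))$, and this space equals $H^1(K, V(X)(n))$ because $H^2(K, \Qp(n)) = 0$. The left-hand group is the image of $R_n(X/K)$, so its corank is $\dim R_n(X/K)$. This proves the first claim.

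 The motivic spectral sequence shows that $K_{2n-2}(X; \ZZ/p)$ is finite, so $K_{2n-3}(X)[p^\infty]$ is cofinitely generated. The Adams operations on this spectral sequence identify $K_{2n-3}(X)$ with $\bigoplus_j H^{2j-2n+3}_{\mot}(X, \ZZ(j))$ up to groups of finite exponent \cite{Le, Kah}. The $p$-primary torsion of the $j$-th summand is a quotient of $H^{2j-2n+2}_{\et}(X, \Qp/\Zp(j))$. This group is finite for $j = n-1$. For $j = n+1$ it is $H^2(K, \Qp/\Zp(n)) = 0$, and for $|j-n| \ge 2$ it vanishes for degree reasons. So only $j = n$ contributes to the corank.
\end{proof}

\section{Regulators of transcendental curves}

\subsection{The constant part}

Let $X$ be a curve over $K$.

\begin{definition}
 Let $J_c$ be the largest abelian subvariety of $J_{\Kb}$ which can be defined over $\Qb$. It is stable under $G_K$, so $V_c = V_p(J_c)(-1)$ is a direct summand of $V(X)$.

 Let $Z$ be the Zariski closure over $\Qb$ of the moduli point of $J$ in the Satake compactification of $\mathcal{A}_g$. We say that $X$ has \emph{small boundary} if $Z \setminus \mathcal{A}_g$ is empty or has codimension at least $2$ in $Z$.
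\end{definition}

\begin{theorem}\label{thm:rigid}
 Suppose that $n \ge 3$, or that $n = 2$ and $X$ has small boundary. Then $R_n(X/K)$ is contained in $H^1(K, V_c(n))$. In particular
 \[ \delta_n(X/K) \ge 2 (g - \dim J_c) [K : \Qp]. \]
\end{theorem}

\begin{proof}
 We may assume $J_c \ne J$, so that $\dim Z \ge 1$. Let $\xi \in H^2_{\mot}(X, \QQ(n))$. Motivic cohomology commutes with filtered limits of the base. So $X$ and $\xi$ are pulled back from a smooth projective curve $f : \mathcal{X} \to S$, where $S$ is a smooth, affine, geometrically connected variety over a number field $k$, with $k(S) \subset K$. Put $\VV = R^1 f_* \Qp$. By the Leray spectral sequence, $\reg(\xi)$ is the pullback of a class $e \in H^1(S, \VV(n))$. There is an exact sequence
 \[ 0 \to H^1\big(k, H^0(S_{\Qb}, \VV)(n)\big) \to H^1(S, \VV(n)) \to H^1(S_{\Qb}, \VV(n))^{G_k}. \]
 By the Lang--N\'eron theorem, $H^0(S_{\Qb}, \VV)(1)$ is the rational Tate module of the $\Qb(S)/\Qb$-trace of the Jacobian, so $H^0(S_{\Qb}, \VV) \subseteq V_c$. It therefore suffices to show that the last term of the sequence is zero.

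 We use the following form of Bertini's theorem \cite[Theorem 1.1]{FL}. Suppose a smooth connected complex variety maps to a projective space, with image of dimension greater than $d$. Then the preimage of a general linear subspace of codimension $d$ is smooth and connected, and its fundamental group surjects onto that of the variety. Thus, after a finite extension of $k$, we can find a smooth curve $B \subseteq S$ with $\pi_1(B_{\Qb}) \to \pi_1(S_{\Qb})$ surjective. Then $H^1(S_{\Qb}, \VV)$ injects into $H^1(B_{\Qb}, \VV)$.

 Let $j : B \hookrightarrow B^c$ be the smooth compactification. Enlarging $k$, we may assume that the points $x$ of $B^c \setminus B$ are rational. Writing $I_x$ for the geometric inertia groups, we have an exact sequence
 \[ 0 \to H^1(B^c_{\Qb}, j_* \VV) \to H^1(B_{\Qb}, \VV) \to \bigoplus_x \VV_{I_x}(-1). \]
 Consider Frobenius weights at a sufficiently general prime of $k$. The first term is pure of weight $2$ \cite[3.2.3]{De}. The coinvariants $\VV_{I_x}$ are dual to the rational Tate module of the fibre at $x$ of the N\'eron model. So $\VV_{I_x}(-1)$ has weights $3$ and $4$, and weight $4$ occurs only if this fibre contains a non-zero torus. Hence weight $2n$ does not occur in $H^1(B_{\Qb}, \VV)$ if $n \ge 3$, as required.

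 If $n = 2$ and $X$ has small boundary, we choose $B$ in two steps. First apply Bertini's theorem to the moduli map $S_{\Qb} \to Z \subset \mathbf{P}^m$, with $d = \dim Z - 1$. A general linear subspace of this codimension meets $Z$ in a complete curve $Z_1 \subset \mathcal{A}_g$. Then take for $B$ a general curve in the preimage of $Z_1$. The moduli map extends to $B^c \to \mathcal{A}_g$, so the Jacobian has potentially good reduction at every $x$, and weight $4$ does not occur.

 The bound on $\delta_n$ follows from the Euler characteristic formula for $V(X)/V_c$.
\end{proof}

\begin{corollary}\label{cor:algebraic}
 If $K_{2n-3}(X)[p^\infty]$ is finite for a single $n \ge 3$, then $X_{\Kb}$ can be defined over $\Qb$.
\end{corollary}

\begin{proof}
 By Proposition \ref{prop:torsion} and the theorem, $J_{\Kb}$ is defined over $\Qb$. So is its polarization, and Torelli's theorem applies.
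\end{proof}

\begin{remark}
 For $n \ge 3$ the theorem is an \'etale counterpart of Beilinson's rigidity principle \cite{Be}. The use of a spread-out family to bound a local regulator is due to Asakura and Saito, following Hodge-theoretic work such as \cite{GG}. A generic curve of genus $g \ge 2$ has small boundary, so we recover the infinite $p$-primary torsion found in \cite[Theorem 5.1]{AS}. Some condition is needed when $n = 2$: by \cite{As}, a Tate curve over $\Qp$ has $\delta_2 = 0$, even if its $j$-invariant is transcendental.
\end{remark}

\subsection{An example with one parameter}

\begin{proposition}
 Let $t \in K$ be transcendental over $\QQ$, and let $X$ be the smooth projective model of $y^5 = x(x-1)(x-t)$. Then $R_n(X/K) = 0$ for every $n \ge 2$. In particular $K_1(X)$ contains $(\Qp/\Zp)^{8[K:\Qp]}$.
\end{proposition}

\begin{proof}
 The curve has genus $4$, and $\ZZ[\mu_5]$ acts on $J$. A basis of regular differentials is $dx/y^2$, $dx/y^3$, $dx/y^4$, $x\,dx/y^4$, so one of the four non-trivial characters of $\mu_5$ is missing from $\operatorname{Lie} J$. Suppose that the semistable reduction at some point of the $t$-line had a non-zero toric part. Its character group would be a $\ZZ[\mu_5]$-lattice, so all four characters would occur in the Lie algebra. As this is impossible, the family has potentially good reduction everywhere, and $X$ has small boundary.

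 The subvariety $J_c$ is stable under $\ZZ[\mu_5]$, so its dimension is $0$, $2$ or $4$. If it were $2$, a complement would have complex multiplication and so be defined over $\Qb$, contradicting maximality. If it were $4$, the curve and its finitely many automorphisms would be defined over $\Qb$, and so would the cross-ratio $t$ of the four branch points. Hence $J_c = 0$, and Theorem \ref{thm:rigid} applies.
\end{proof}

\section{The local span of an Euler system}

\subsection{Summary of Kolyvagin's construction}

Let $L/\Qp$ be finite, with ring of integers $\OO$. Let $V$ be an $L$-linear representation of $G_\QQ$, unramified almost everywhere, with a stable lattice $T$, and let $V^*$ and $T^*$ be the Tate duals. For a prime $\ell$, let $\QQ(\ell)$ be the largest $p$-extension of $\QQ$ inside $\QQ(\mu_\ell)^+$. Let $c = (c_F)$ be an Euler system for $T$ in the sense of \cite[Definition 2.1.1]{Ru}. We need only the following part of the theory.

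\begin{theorem}[Kolyvagin, Rubin]\label{thm:rubin}
 The image of $c_\QQ$ in $H^1(\QQ, V)$ is unramified outside $p$. Let $M$ be a power of $p$, and let $\ell$ be a prime, outside a fixed finite set, such that $M$ divides $[\QQ(\ell):\QQ]$ and
 \[ \det(1 - \Fr_\ell x \mid T) \equiv (x-1) Q(x) \bmod M \]
 for some polynomial $Q$. Then there is a class $\kappa \in H^1(\QQ, T/M)$ with the following properties.
 \begin{enumerate}
  \item Its restriction to $\QQ(\ell)$ is $D c_{\QQ(\ell)} \bmod M$, for some $D \in \ZZ[\Gal(\QQ(\ell)/\QQ)]$.
  \item At each prime $v \nmid p\ell$, it is orthogonal to all classes in $H^1(\QQ_v, T^*)$ which become unramified in $H^1(\QQ_v, V^*)$.
  \item Its value on a suitable generator of tame inertia at $\ell$ is $Q(\Fr_\ell^{-1})\, c_\QQ(\Fr_\ell)$.
 \end{enumerate}
\end{theorem}

See \cite[\S 4.4, Theorems 4.5.1 and 4.5.4, and \S B.3]{Ru}.

\subsection{A lower bound}

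\begin{definition}
 The \emph{local span} $W(c) \subseteq H^1(\Qp, V)$ is the $L$-span of the classes $\cores_{F_w/\Qp} \loc_w (c_F)$, where $F$ is $\QQ$ or one of the fields $\QQ(\ell)$, and $w$ is a place of $F$ above $p$.
\end{definition}

Let $\Omega$ be the extension of $\QQ(\mu_{p^\infty}, p^{1/p^\infty})$ cut out by $V$.

\begin{assumption}\label{ass}
 We suppose that:
 \begin{itemize}
  \item $V$ is irreducible, of dimension at least $2$;
  \item some $\tau \in G_\QQ$ fixes $\QQ(\mu_{p^\infty}, p^{1/p^\infty})$ and has $\dim V/(\tau-1)V = 1$;
  \item $H^1(\Omega/\QQ, V) = H^1(\Omega/\QQ, V^*) = 0$.
 \end{itemize}
\end{assumption}

No condition is placed on the restriction of $V$ to $G_{\Qp}$.

\begin{theorem}\label{thm:span}
 Under Assumption \ref{ass}, if $c_\QQ$ is non-zero in $H^1(\QQ, V)$, then
 \[ \dim W(c) > \dim H^0(\RR, V). \]
\end{theorem}

\begin{proof}
 Suppose not. We produce a dual Selmer class which violates the reciprocity law.

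 \emph{Step 1: a dual class.} Let $\Sel(V)$ consist of the global classes which are unramified outside $p$ and lie in $W(c)$ at $p$. Define $\Sel(V^*)$ likewise, using $W(c)^\perp$. Poitou--Tate duality and the global Euler characteristic formula give
 \[ \dim \Sel(V) - \dim \Sel(V^*) = \dim W(c) - \dim H^0(\Qp, V) - \dim H^0(\RR, V) \le 0. \]
 Since $c_\QQ \in \Sel(V)$, there is a non-zero class in $\Sel(V^*)$. After scaling, it is represented by a cocycle $d$ with values in $T^*$. Let $z$ be a cocycle representing $c_\QQ$.

 \emph{Step 2: a Galois element.} By Assumption \ref{ass}, $z$ and $d$ restrict to non-zero equivariant homomorphisms on $G_\Omega$, so their images span $V$ and $V^*$. For $\gamma \in G_\Omega$ we have $z(\gamma\tau) = z(\gamma) + z(\tau)$. So the set of $\gamma$ with $z(\gamma\tau) \in (\tau-1)V$ is either empty or a coset of a subgroup of infinite index. The same holds for $d$, and two such sets cannot cover $G_\Omega$. We can thus choose $\sigma \in G_\Omega \tau$ with
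 \[ z(\sigma) \notin (\tau-1)V, \qquad d(\sigma) \notin (\tau-1)V^*. \]

 Write $\det(1 - \tau x \mid T) = (x-1)Q(x)$. The generalized $1$-eigenspace of $\tau$ is a single Jordan block, so by Cayley--Hamilton $Q(\tau^{-1})$ induces an isomorphism $V/(\tau-1)V \to V^{\tau = 1}$. The line $V^{\tau=1}$ has annihilator $(\tau-1)V^*$. Therefore
 \[ a := \big\langle Q(\tau^{-1}) z(\sigma), d(\sigma) \big\rangle \in \OO(1) \]
 is non-zero.

 \emph{Step 3: primes $\ell$ for which $p$ almost splits in $\QQ(\ell)$.} Let $\rho : G_\QQ \to \operatorname{GL}_m(\Zp)$ be the direct sum of the three extensions defined by $z$, by $d$, and by the Kummer cocycle of $p$. Let $\chi$ be the cyclotomic character. Choose $h \in G_\QQ$ with $\rho(h) \equiv 1 \bmod p^2$ and $\chi(h) \ne 1$, and put $s = \operatorname{ord}_p(\chi(h) - 1) \ge 2$.

 Let $M = p^r$ with $r \ge 1$. By Chebotarev's theorem there are infinitely many primes $\ell$ having a Frobenius element with
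 \[ \rho(\Fr_\ell) \equiv \rho(\sigma h^{M}) \bmod p^{r+s+1}. \]
 For such $\ell$ we have $\operatorname{ord}_p(\ell - 1) = r+s$ and $\rho(\Fr_\ell) \equiv \rho(\sigma) \bmod M$. So Theorem \ref{thm:rubin} applies, with the polynomial $Q$ of Step 2. Moreover $p$ is an $M$-th power modulo $\ell$. Hence, for $F = \QQ(\ell)$ and $w \mid p$, the degree $[F_w : \Qp]$ divides $p^s$, which is independent of $r$.

 \emph{Step 4: reciprocity.} The local Tate pairings $\langle \kappa, d \rangle_v \in \OO/M$ have sum zero. The terms at primes $v \nmid p\ell$ vanish by (2), and the term at infinity is killed by $2$. At $p$, property (1) gives
 \[ [F_w : \Qp] \cdot \loc_p \kappa = \cores_{F_w/\Qp} \loc_w (D c_F) \bmod M. \]
 The integral class on the right is a $\ZZ$-linear combination of the classes defining $W(c)$, so it is orthogonal to $d$. Thus $p^s \langle \kappa, d \rangle_p = 0$, and therefore $2p^s \langle \kappa, d \rangle_\ell = 0$.

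 Since $d$ is unramified at $\ell$, the term at $\ell$ is, up to a unit, the value of $\kappa$ on a generator of tame inertia paired with $d(\Fr_\ell)$. By (3) and Step 3, this is $a \bmod M$. So $2p^s a$ is divisible by $p^r$ for every $r$, contradicting $a \ne 0$.
\end{proof}

\begin{remark}
 The argument is modelled on the vanishing of Kolyvagin systems in core rank zero \cite{MR}, and the bound agrees with the numerology of \cite{LZ}. The additional point is Step 3. It lets us recover the local behaviour of $\kappa$ from transfers to $\Qp$ of the original classes. Unlike $\kappa$ itself, these transfers are regulators of motivic classes whenever the $c_F$ are.
\end{remark}

\section{Application to modular curves}

In view of Corollary \ref{cor:algebraic}, the natural question is whether the defects vanish for all curves defined over number fields. This is a local form of the conjecture of Bloch and Kato on the image of the $p$-adic regulator \cite[\S 5]{BK}. We fall short of it in three ways: we treat only modular curves, only over abelian extensions of $\Qp$, and we cannot exclude finitely many exceptional weights. The prime $p$, however, is arbitrary.

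\begin{definition}
 A curve $X/\QQ$ is \emph{strictly modular} if its Jacobian is isogenous over $\QQ$ to a product of abelian varieties $A_f$, where each $f$ is a newform of weight $2$ and trivial character such that $\operatorname{End}(A_{f, \Qb}) \otimes \QQ$ is the coefficient field of $f$.
\end{definition}

Elliptic curves over $\QQ$ without complex multiplication are strictly modular. So are the curves $X_0(N)$ for squarefree $N$, by \cite{Ri1}, and hence the Shimura curves of squarefree level over $\QQ$.

\subsection{Kato's Euler system}

Let $f$ be a newform of weight $2$ on $\Gamma_0(N)$, and let $V_f$ be a corresponding two-dimensional summand of $V(X_0(N)) \otimes L$. Fix an integer $m_0$ prime to $Np$, and put $\Gamma = \Gal(\QQ(\mu_{m_0 p^\infty})/\QQ)$. An Euler system $c$ with classes over the fields $F(\mu_{m_0 p^m})$ can be twisted by any continuous character $\eta$ of $\Gamma$, by twisting in Iwasawa cohomology and corestricting to $F$ \cite[Chapter 6]{Ru}. We write $c \otimes \eta$ for the result, enlarging $L$ when necessary.

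\begin{theorem}[Kato, Rohrlich; Gealy, Kings]\label{thm:kato}
 There are two such Euler systems $z^+, z^-$ for a lattice in $V_f(1)$, with the following properties.
 \begin{enumerate}
  \item For all but finitely many characters $\psi$ of $\Gamma$ of finite order, one of the classes $(z^\pm \otimes \psi)_\QQ$ is non-torsion.
  \item For $n \ge 2$, the Tate twists of $z^\pm$ by $n-1$ consist of $L$-linear combinations of $V_f$-components of regulators of classes in $H^2_{\mot}(X_0(N)_{F'}, \QQ(n))$, over each field $F'$ of the system.
 \end{enumerate}
\end{theorem}

The systems are those of \cite[Example 13.3]{Ka}, attached to two elements of $\SL_2(\ZZ)$ whose modular symbols have non-zero plus and minus parts respectively. Part (1) combines the explicit reciprocity law \cite[Theorems 6.6 and 9.7]{Ka} with the non-vanishing theorem of \cite{Ro}.

Part (2) holds by construction when $n = 2$, and in general it is the comparison with Beilinson's elements made in \cite{Ge}. The twisted class is obtained by contracting, under the Weil pairing, the cup product of the $(n-2)$-th moments of two norm-compatible families of Siegel units. These moments are realizations of Eisenstein symbols \cite{Ki}. One passes from the open to the complete modular curve by the Manin--Drinfeld theorem. Neither part requires $p \nmid N$.

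\begin{proposition}\label{prop:full}
 Suppose that $\operatorname{End}(A_{f,\Qb}) \otimes \QQ$ is the coefficient field of $f$. Then for all but finitely many pairs $(n, \psi)$, with $n \ge 2$ and $\psi$ a character of $\Gamma$ of finite order, one of the two systems $c = z^\pm \otimes \psi\chi^{n-1}$ satisfies
 \[ W(c) = H^1(\Qp, V_f(n) \otimes \psi). \]
\end{proposition}

\begin{proof}
 Let $H$ be the first Iwasawa cohomology group of $V_f(1)$ over $\QQ(\mu_{m_0 p^\infty})$. It is finitely generated over $\OO[[\Gamma]][1/p]$, a finite product of principal ideal domains. If $\mathfrak{m}$ is the maximal ideal attached to a character $\eta$, then $H/\mathfrak{m}H$ injects into $H^1(\QQ, V_f(1) \otimes \eta)$. By Theorem \ref{thm:kato}(1), over each factor of the ring one of the elements of $H$ defined by $z^\pm$ is non-torsion, and so lies in $\mathfrak{m}H$ for only finitely many $\mathfrak{m}$. Thus, outside finitely many pairs $(n, \psi)$, we may choose $c$ with $c_\QQ \ne 0$.

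 Next we check Assumption \ref{ass} for $V = V_f(n) \otimes \psi$. Let $\OO_\lambda$ be the completed ring of integers of the coefficient field. By \cite{Se, Ri2}, the image of $G_\QQ$ acting on $V_f$ contains an open subgroup of $\SL_2(\OO_\lambda)$. The field $\QQ^{\mathrm{ab}}(p^{1/p^\infty})$ is metabelian over $\QQ$. So its absolute Galois group still acts on $V$ through an open subgroup $U$ of $\SL_2(\OO_\lambda)$. This gives irreducibility, and we may take $\tau$ to act by a non-trivial unipotent element. The group $U$ is identified with a normal subgroup of $\Gal(\Omega/\QQ)$. It has no invariants in $V$ or $V^*$, and $H^1(U, V) = H^1(U, V^*) = 0$ by Lazard's theorem and Whitehead's lemma. Inflation--restriction gives the last condition.

 Since $V$ is odd, Theorem \ref{thm:span} gives $\dim W(c) \ge 2$. On the other hand, as in Proposition \ref{prop:target},
 \[ \dim H^1(\Qp, V) = 2 + \dim H^0(\Qp, V_f(2-n) \otimes \psi^{-1}). \]
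 The last term vanishes unless $n = 2$ and $\psi|_{G_{\Qp}}$ is a subrepresentation of $V_f$. The decomposition group at $p$ has finite index in $\Gamma$, so this excludes only finitely many more pairs.
\end{proof}

\subsection{Surjectivity of the regulator}

\begin{theorem}\label{thm:main}
 Let $X/\QQ$ be strictly modular, let $p$ be any prime, and let $K/\Qp$ be a finite abelian extension. Put $K_m = K(\mu_{p^m})$. Then
 \[ \sum_{n \ge 2} \delta_n(X/K_m) \]
 is finite, and bounded independently of $m$. In particular, for all but finitely many $n$, the syntomic regulators of weight $n$ span their target over every $K_m$, and all the groups $K_{2n-3}(X_{K_m})[p^\infty]$ are finite.
\end{theorem}

\begin{proof}
 By the local Kronecker--Weber theorem, $K \subset \Qp(\mu_{m_0 p^\infty})$ whenever the order of $p$ modulo $m_0$ is sufficiently divisible. Taking $m_0$ to be a large primitive prime divisor of some $p^k - 1$, we may assume that it is prime to the levels of the relevant newforms. Defects do not decrease under extension of the base field, so it suffices to treat $K' = \Qp(\mu_{m_0 p^m})$ for $m \ge 1$.

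 Take $L$ large enough. Idempotent correspondences with coefficients in $L$ decompose $V(X) \otimes L$ as a sum of $g$ representations $V_f$. Restriction identifies $H^1(\Qp, V_f(n) \otimes \psi)$ with an eigenspace for $\Gal(K'/\Qp)$ in $H^1(K', V_f(n))$. Every eigenspace arises in this way from some character $\psi$ of $\Gal(\QQ(\mu_{m_0 p^m})/\QQ)$.

 Let $c = z^\pm \otimes \psi\chi^{n-1}$. By the double coset formula, the restriction to $K'$ of a generator $\cores_{F_w/\Qp} \loc_w(c_F)$ of $W(c)$ is an $L$-linear combination of transfers to $K'$ of localizations of classes as in Theorem \ref{thm:kato}(2), with $F' = F(\mu_{m_0 p^m})$. The regulator commutes with base change, transfer and correspondences. So the image of $W(c)$ lies in $R_n(X/K') \otimes L$.

 By Proposition \ref{prop:full}, $R_n(X/K') \otimes L$ therefore contains the whole eigenspace attached to $(V_f, n, \psi)$, unless this triple lies in a finite set which does not depend on $m$. Each exceptional eigenspace has dimension at most $4$. This proves the bound. The last assertion follows from the monotonicity of $\delta_n$ in $m$ and from Proposition \ref{prop:torsion}.
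\end{proof}

\begin{remark}
 Taking $n = 2$, the corank of $K_1(X_{K_m})[p^\infty]$ is bounded as $m$ grows. This applies, for instance, to a Shimura curve of squarefree level at a prime dividing its discriminant, where it is a twisted Mumford curve. For a generic curve of genus $g \ge 2$ with the same reduction, the corank is at least $2g[K_m : \Qp]$.
\end{remark}

\subsection{Elliptic curves over $\Qp$}

\begin{corollary}
 Let $E$ be an elliptic curve over $\Qp$, with arbitrary reduction.
 \begin{enumerate}
  \item If $j(E)$ is transcendental, then for every $n \ge 3$ the syntomic regulator of weight $n$ is zero, and $K_{2n-3}(E)[p^\infty]$ is the direct sum of $(\Qp/\Zp)^2$ and a finite group.
  \item If $j(E)$ is rational, and is not one of the thirteen CM values, then for all but finitely many $n$ the syntomic regulators of weight $n$ span their target, and $K_{2n-3}(E)[p^\infty]$ is finite.
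 \end{enumerate}
\end{corollary}

\begin{proof}
 In (1) we have $J_c = 0$, so the claim follows from Theorem \ref{thm:rigid} and Propositions \ref{prop:target} and \ref{prop:torsion}. In (2), $E$ is a quadratic twist of a curve defined over $\QQ$. Every square class of $\Qp^\times$ contains a rational number, so $E$ itself descends to $\QQ$, and Theorem \ref{thm:main} applies.
\end{proof}

Both kinds of $j$-invariant are dense in $\Qp$. Hence the sequence of defects $(\delta_n(E/\Qp))_{n \ge 3}$ is not determined by the reduction of a Weierstrass equation modulo any power of $p$.

\end{document}
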